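\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\exc}{\mathsf{exc}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Lrmin}{\mathsf{Lrmin}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Der}{\mathfrak{D}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Bi-$\gamma$-positivity and interlacing for\\[4pt] cycle-weighted Eulerian polynomials}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

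\noindent{\bf Abstract.}
Yan, Yang and Lin interpreted the bi-$\gamma$-coefficients of the $1/k$-Eulerian polynomials in terms of labeled forests. These polynomials count permutations by excedances, a cycle of length $m$ having weight $k^{m-1}$. We let the weight of a cycle be an arbitrary function of its set of letters, and obtain the following results:
\begin{itemize}
\item an interpretation of the bi-$\gamma$-coefficients for every such weight, proved by a bijection and a group action;
\item a necessary and sufficient condition for a nonnegative weight to give only bi-$\gamma$-positive polynomials: no cycle may weigh less than its letters do as fixed points;
\item a complete answer for the $(p,q)$-Eulerian polynomials, in which $p\ge0$ marks fixed points and $q>0$ marks cycles: they are all bi-$\gamma$-positive if and only if $pq\le1$ and $p^2q\le1$, and throughout this region their symmetric decompositions are real-rooted and interlacing.
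\end{itemize}

\section{Introduction}

The {\em $1/k$-Eulerian polynomials} of Savage and Viswanathan \cite{SV} are given by
\begin{equation}\label{eq:SV}
A_n^{(k)}(x)=\sum_{\pi\in\Sym_n}x^{\exc(\pi)}k^{n-\cyc(\pi)}.
\end{equation}
Here $\Sym_n$ is the symmetric group on $[n]=\{1,\ldots,n\}$, $\exc(\pi)$ counts the {\em excedances} of $\pi$, namely the letters $i$ with $\pi(i)>i$, and $\cyc(\pi)$ counts its cycles. Ma and Mansour \cite{MM} showed that $A_n^{(k)}(x)$ also enumerates $k$-Stirling permutations by longest ascent-plateaux. Writing $\fix(\pi)$ for the number of fixed points, one defines the {\em $(p,q)$-Eulerian polynomials} by
\[
A_n(x,p,q)=\sum_{\pi\in\Sym_n}x^{\exc(\pi)}p^{\fix(\pi)}q^{\cyc(\pi)},
\]
so that $A_n^{(k)}(x)=k^nA_n(x,1,1/k)$.

Call a real polynomial $f$ {\em $d$-symmetric} if $x^df(1/x)=f(x)$. Such a polynomial has a unique expansion $f=\sum_{i=0}^{\lfloor d/2\rfloor}\gamma_ix^i(1+x)^{d-2i}$, and it is {\em $\gamma$-positive} if all $\gamma_i\ge0$. We refer to \cite{A18} for a survey.

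\begin{proposition}[See \cite{BS}]\label{prop:dec}
A polynomial $h=h_0+h_1x+\cdots+h_dx^d$ can be written in exactly one way as $h=a+xb$, where $a$ is a $d$-symmetric and $b$ is a $(d-1)$-symmetric polynomial.
\end{proposition}

This is the {\em symmetric decomposition} of $h$ with respect to $d$. Comparing the extreme coefficients gives
\begin{equation}\label{eq:ends}
a(0)=h_0\quad\text{and}\quad b(0)=h_d-h_0.
\end{equation}
The $\gamma$-coefficients of $a$ and $b$ are the {\em bi-$\gamma$-coefficients} of $h$, and $h$ is {\em bi-$\gamma$-positive} if they are nonnegative. In that case $a$ and $b$ are unimodal, so $h$ is {\em alternatingly increasing} (see \cite{BS}):
\[
0\le h_0\le h_d\le h_1\le h_{d-1}\le\cdots.
\]
For real-rooted polynomials $f$ and $g$, with zeros $\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$ respectively, we say that $g$ {\em interlaces} $f$, and write $g\preceq f$, if $\alpha_1\ge\beta_1\ge\alpha_2\ge\beta_2\ge\cdots$. We write $g\prec f$ if the inequalities are strict. As usual, the zero polynomial counts as real-rooted, and $0\preceq f\preceq0$ for every real-rooted $f$.

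Ma, Ma, Yeh and Yeh obtained the following result with context-free grammars.

\begin{proposition}[See \cite{MMYY}]\label{prop:MMYY}
Let $p,q\in[0,1]$. Then $A_n(x,1,q)$ is bi-$\gamma$-positive and $A_n(x,p,q)$ is alternatingly increasing. In particular, $A_n^{(k)}(x)$ is bi-$\gamma$-positive.
\end{proposition}

Yan, Yang and Lin \cite[Theorem 2.4]{YYL} then proved that the bi-$\gamma$-coefficients of $A_n^{(k)}(x)$ count increasing pruned even $k$-ary forests that have neither young leaves nor removable old leaves. Their work prompted Ma, Wang, Yan, Yeh and Yeh \cite{MWYYY} to find a partial $\gamma$-expansion of $A_n^{(k)}(x)$, as well as a bi-$\gamma$-positivity result for Stirling permutations with one parameter marking left-to-right minima.

Some other cycle weights have been treated. The type $B$ results of \cite{MMYYB} correspond to $p=1/2$ and $q\le2$. Athanasiadis \cite[Section 4]{A23} used valley hopping to interpret the bi-$\gamma$-coefficients for permutations whose fixed points lie in a prescribed interval. His results on the derangement transformation, which build on those of Br\"and\'en and Solus \cite{BS}, show that $A_n(x,p,1)$ has an interlacing symmetric decomposition for $0\le p\le1$. When $p=1$, the polynomials satisfy a first-order differential recurrence. Interlacing for recurrences of that kind is studied in \cite{DZ,Ma26}, and we claim no novelty for interlacing on the line $p=1$.

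The aim of this paper is to solve the interpretation problem for all cycle weights at once, and to find the exact range of the positivity. For $A_n(x,p,q)$, this range extends beyond the unit square in both directions, and we prove interlacing on the whole of it.

\section{Main results}

For a finite set $S$ of integers, let $\Sym_S$ be the set of its permutations and $\Der_S$ the set of its {\em derangements}, the permutations without fixed points. A letter $i$ is a {\em double ascent} of $\pi$ if $\pi^{-1}(i)<i<\pi(i)$. Let $\Der^*_{S,j}$ be the set of derangements of $S$ with $j$ excedances and no double ascent. We put $[0,n]=\{0\}\cup[n]$.

\begin{definition}[Cycle weight]
A {\em cycle weight} on $[n]$ is a real function $w$ on the nonempty subsets of $[n]$. We write $w(i)$ for $w(\{i\})$, and $w(C)$ for the value of $w$ on the set of letters of a cycle $C$. For nonempty $S\subseteq[n]$, let
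\[
A_S(x;w)=\sum_{\pi\in\Sym_S}x^{\exc(\pi)}\prod_{C\text{ a cycle of }\pi}w(C).
\]
The symmetric decomposition of $A_S(x;w)$, and the properties defined in the introduction, are always taken with respect to $|S|-1$.
\end{definition}

\begin{definition}[Excess weight]
Given $w$, define for nonempty $B\subseteq[n]$
\[
\delta(B)=w(B)-\prod_{i\in B}w(i)\quad\text{and}\quad\delta(B\cup\{0\})=\prod_{i\in B}w(i).
\]
The {\em excess weight} $\delta(\pi)$ of a derangement $\pi$ of $[n]$ or of $[0,n]$ is the product of $\delta(C)$ over its cycles $C$.
\end{definition}

Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $w$ be a cycle weight on $[n]$, and let $a_n(x;w)+xb_n(x;w)$ be the symmetric decomposition of $A_{[n]}(x;w)$. Then
\begin{align}
a_n(x;w)&=\sum_{i=0}^{\lfloor(n-1)/2\rfloor}\overline\gamma_{n,i}\,x^i(1+x)^{n-1-2i},
&\overline\gamma_{n,i}&=\sum_{\pi\in\Der^*_{[0,n],i+1}}\delta(\pi),\label{eq:a}\\
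xb_n(x;w)&=\sum_{i=1}^{\lfloor n/2\rfloor}\widehat\gamma_{n,i}\,x^i(1+x)^{n-2i},
&\widehat\gamma_{n,i}&=\sum_{\pi\in\Der^*_{[n],i}}\delta(\pi).\label{eq:b}
\end{align}
Moreover, if $w$ is nonnegative, then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $w(B)\ge\prod_{i\in B}w(i)$ for every nonempty $B\subseteq[n]$;
\item[\rm(ii)] $A_S(x;w)$ is bi-$\gamma$-positive for every nonempty $S\subseteq[n]$;
\item[\rm(iii)] $A_S(x;w)$ is alternatingly increasing for every nonempty $S\subseteq[n]$.
\end{itemize}
\end{theorem}

The setting of \cite{YYL} is the weight $w(B)=k^{|B|-1}$. There the theorem gives a new interpretation of the same coefficients, together with a refinement. A {\em $k$-coloring} of a permutation gives each letter a color in $[k]$, in such a way that the least letter of every cycle has color $1$. By \eqref{eq:SV}, $A_n^{(k)}(x)$ counts $k$-colored permutations of $[n]$ by excedances. Call a cycle {\em plain} if all its letters have color $1$.

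\begin{corollary}\label{cor:k}
For the polynomial $A_n^{(k)}(x)$,
\begin{itemize}
\item $\overline\gamma_{n,i}$ counts the $k$-colored members of $\Der^*_{[0,n],i+1}$ in which the cycle containing $0$ is plain and no other cycle is;
\item $\widehat\gamma_{n,i}$ counts the $k$-colored members of $\Der^*_{[n],i}$ with no plain cycle.
\end{itemize}
Both statements remain true if the color of each letter of $[n]$ is prescribed, in the polynomial and in the two counts. Thus the contribution of each single coloring to $A_n^{(k)}(x)$ is already bi-$\gamma$-positive.
\end{corollary}

\begin{example}\label{ex:four}
Suppose that $w(B)=w_{|B|}$ depends only on $|B|$, and put $\delta_j=w_j-w_1^j$. For $n=4$, Theorem~\ref{thm:main} gives
\begin{align*}
a_4(x;w)&=w_1^4(1+x)^3+(8w_1^4+6w_1^2\delta_2+4w_1\delta_3)\,x(1+x),\\
xb_4(x;w)&=\delta_4\,x(1+x)^2+(2\delta_4+3\delta_2^2)\,x^2.
\end{align*}
The last coefficient comes from $(1\,3\,2\,4)$, $(1\,4\,2\,3)$ and the three products of two disjoint transpositions. With $w_j=2^{j-1}$, the two parts of $A_4^{(2)}(x)$ are $(1+x)^3+26x(1+x)$ and $7x(1+x)^2+17x^2$.
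\end{example}

The positivity in Theorem~\ref{thm:main} does not come from real-rootedness in general. For $(w_1,\ldots,w_6)=(1,3,1,1,1,2)$, condition (i) holds, but
\[
b_6(x;w)=(1+x)^4+22x(1+x)^2+136x^2=\bigl((1+x)^2+11x\bigr)^2+15x^2
\]
has no real zero. Our second main result says that no such gap occurs for the $(p,q)$-Eulerian polynomials.

\begin{theorem}\label{thm:pq}
Let $p\ge0$ and $q>0$, and let $a_n+xb_n$ be the symmetric decomposition of $A_n(x,p,q)$ with respect to $n-1$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $pq\le1$ and $p^2q\le1$;
\item[\rm(ii)] $A_n(x,p,q)$ is bi-$\gamma$-positive for every $n\ge1$;
\item[\rm(iii)] $A_n(x,p,q)$ is alternatingly increasing for every $n\ge1$;
\item[\rm(iv)] for every $n\ge1$, the polynomials $a_n$ and $b_n$ have nonnegative coefficients and only real zeros, and $b_n\preceq a_n$.
\end{itemize}
Under these conditions we also have $a_n\preceq a_{n+1}$ and $b_n\preceq b_{n+1}$, and the polynomials $\sum_i\overline\gamma_{n,i}y^i$ and $\sum_i\widehat\gamma_{n,i}y^i$ are real-rooted.
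\end{theorem}

By Newton's inequalities, both sequences of bi-$\gamma$-coefficients are then log-concave. This applies in particular to the forest numbers of \cite{YYL}.

Section~\ref{sec:bij} reduces $A_{[n]}(x;w)$ bijectively to two sums over derangements. In Section~\ref{sec:action} we apply a cyclic Foata--Strehl action to these sums, which proves Theorem~\ref{thm:main}, and we give applications to $k$-Stirling permutations and to the Carlitz--Scoville polynomials. Theorem~\ref{thm:pq} needs a different method and is proved in Section~\ref{sec:pq}.

\section{A bijection between marked permutations and derangements}\label{sec:bij}

The idea of this section is to split the weight of each cycle into a part that is multiplicative over its letters and an excess. Cycles that carry the multiplicative part can be merged without changing the weight.

\begin{definition}[Marked permutation]
A {\em marked permutation} of $[n]$ is a permutation in which some of the cycles of length at least $2$, possibly none, are marked. Its weight is
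\[
\wt(\pi)=\prod_{C\text{ marked}}\delta(C)\ \prod_{i\text{ in an unmarked cycle}}w(i).
\]
Let $\overline{\mathcal M}_n$ be the set of marked permutations of $[n]$ with at least one unmarked cycle, and let $\widehat{\mathcal M}_n$ be the set of the others.
\end{definition}

We have $w(C)=\delta(C)+\prod_{i\in C}w(i)$ for every cycle $C$, and $\delta(C)=0$ when $C$ is a fixed point. Expanding the product over the cycles therefore gives
\begin{equation}\label{eq:marked}
A_{[n]}(x;w)=\sum_{\pi\in\overline{\mathcal M}_n}\wt(\pi)x^{\exc(\pi)}+\sum_{\pi\in\widehat{\mathcal M}_n}\wt(\pi)x^{\exc(\pi)}.
\end{equation}
Forgetting the marks identifies $\widehat{\mathcal M}_n$ with $\Der_{[n]}$, and $\wt$ with $\delta$. For $\overline{\mathcal M}_n$ we apply Foata's fundamental transformation \cite[Section 1.3]{EC1} to the unmarked cycles alone.

\begin{proposition}\label{prop:Psi}
There is a bijection $\Psi:\overline{\mathcal M}_n\to\Der_{[0,n]}$ such that
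\[
\delta(\Psi(\pi))=\wt(\pi)\quad\text{and}\quad\exc(\Psi(\pi))=\exc(\pi)+1.
\]
\end{proposition}

\begin{proof}
Write each unmarked cycle of $\pi$ with its least letter first, list these cycles in decreasing order of their least letters, and erase the parentheses. This produces a nonempty word $v$. Let $\Psi(\pi)$ consist of the cycle $(0\,v)$ and the marked cycles of $\pi$. All these cycles have length at least $2$, so $\Psi(\pi)\in\Der_{[0,n]}$.

Conversely, take a derangement of $[0,n]$ and write the cycle containing $0$ as $(0\,v)$. Cut $v$ before each left-to-right minimum, turn the pieces into unmarked cycles, and mark all the remaining cycles. This inverts $\Psi$.

The equality of weights follows from the definition of $\delta(B\cup\{0\})$. In a cycle written with its least letter first, the excedances are the letters followed by a larger letter, and the last letter is not an excedance. Each junction between two cycles in $v$ is a descent. Hence the number of excedances in the unmarked cycles is the number of ascents of $v$. The cycle $(0\,v)$ has exactly one more excedance, the letter $0$.
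\end{proof}

For example, let $\pi=(1\,6\,3)(2\,7)(4)(5\,8)$ with only $(2\,7)$ marked. Then $\Psi(\pi)=(0\,5\,8\,4\,1\,6\,3)(2\,7)$, and the number of excedances rises from $3$ to $4$.

Combining \eqref{eq:marked} with Proposition~\ref{prop:Psi}, we obtain
\begin{equation}\label{eq:two}
A_{[n]}(x;w)=\frac1x\sum_{\pi\in\Der_{[0,n]}}\delta(\pi)x^{\exc(\pi)}+\sum_{\pi\in\Der_{[n]}}\delta(\pi)x^{\exc(\pi)}.
\end{equation}

\section{The cyclic Foata--Strehl action on derangements}\label{sec:action}

The action used here is known. It is the cyclic form of the modified Foata--Strehl action \cite{FS,B08}, due to Sun and Wang \cite{SW}; see also \cite{AS,CJZ}. What matters for us is that it preserves the set of letters of every cycle. We include a proof for completeness.

\begin{lemma}\label{lem:hop}
Let $S$ be a nonempty finite set of integers, and let $f$ be a real function on $\Der_S$ that depends only on the partition of $S$ into cycles. Then
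\[
\sum_{\pi\in\Der_S}f(\pi)x^{\exc(\pi)}=\sum_{j=1}^{\lfloor|S|/2\rfloor}\Bigl(\sum_{\pi\in\Der^*_{S,j}}f(\pi)\Bigr)x^j(1+x)^{|S|-2j}.
\]
\end{lemma}

\begin{proof}
Write each cycle of $\pi\in\Der_S$ as $(m\,v)$, where $m$ is its least letter. Encode the nonempty word $v$ by its increasing binary tree: the root is the least letter of $v$, and the two subtrees encode the factors to its left and right. This encoding is bijective \cite[Section 1.5]{EC1}. A letter $i$ of $v$ has a left child exactly when $\pi^{-1}(i)>i$, and a right child exactly when $\pi(i)>i$. So the excedances of the cycle are $m$ and the nodes with a right child, and its double ascents are the nodes with a right child only.

For $i\in S$, let $\Phi_i$ move the subtree below $i$ to the other side if $i$ is a node with exactly one child, and let it do nothing otherwise. The $\Phi_i$ are commuting involutions of $\Der_S$ that preserve the partition into cycles. Hence $f$ is constant on the orbits of the resulting action of $\mathbb Z_2^S$.

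Each orbit contains exactly one derangement without double ascents. Suppose that it has $j$ excedances. These are the cycle minima and the nodes with two children. A nonempty binary tree has one more leaf than it has nodes with two children, so there are $j$ leaves in all, and $|S|-2j$ nodes with exactly one child. Applying $\Phi_i$ at any of the latter adds one excedance, independently of the others. The orbit therefore has excedance polynomial $x^j(1+x)^{|S|-2j}$. Summing over the orbits gives the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:hop} with $f=\delta$ to both sums in \eqref{eq:two}, putting $j=i+1$ in the first. The two terms become the expansions in \eqref{eq:a} and \eqref{eq:b}. The first is $(n-1)$-symmetric and the second is $x$ times an $(n-2)$-symmetric polynomial. By Proposition~\ref{prop:dec}, they are $a_n(x;w)$ and $xb_n(x;w)$.

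Now let $w$ be nonnegative. If (i) holds, then $\delta\ge0$. After an order-preserving relabeling, \eqref{eq:a} and \eqref{eq:b} apply to every nonempty $S\subseteq[n]$, which gives (ii). We have already noted that (ii) implies (iii).

Finally, let $|B|=m\ge2$. The identity is the only permutation of $B$ without excedances. The only one with $m-1$ excedances is the cycle that lists $B$ in increasing order. Thus the coefficients of $x^0$ and $x^{m-1}$ in $A_B(x;w)$ are $\prod_{i\in B}w(i)$ and $w(B)$. Hence (iii) implies (i).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:k}]
Prescribe the colors of the letters of $[n]$, and let $M$ be the set of letters of color $1$. Put $w(B)=1$ if $\min B\in M$, and $w(B)=0$ otherwise. Then $A_{[n]}(x;w)$ enumerates the permutations for which the prescribed colors form a $k$-coloring. The function $\delta$ takes only the values $0$ and $1$. We have $\delta(B)=1$ exactly when $\min B\in M$ and $B\not\subseteq M$, and $\delta(B\cup\{0\})=1$ exactly when $B\subseteq M$. So Theorem~\ref{thm:main} gives the refined statement. Summing over all assignments of colors gives the statement for $A_n^{(k)}(x)$.
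\end{proof}

We give two further applications. Let $\mathcal Q_n(k)$ be the set of {\em $k$-Stirling permutations}: the words with $k$ copies of each letter of $[n]$ in which no smaller letter stands between two equal letters. For such a word $\sigma$, let $\ap(\sigma)$ count its {\em longest ascent-plateaux}, the indices $i$ with $\sigma_i<\sigma_{i+1}=\cdots=\sigma_{i+k}$. Let $\Lrmin(\sigma)$ be the set of values of its strict left-to-right minima. The next result has one parameter for each letter, in place of the single parameter of \cite{MWYYY}.

\begin{corollary}
For $z_1,\ldots,z_n\in[0,k]$, the polynomial
\[
\sum_{\sigma\in\mathcal Q_n(k)}x^{\ap(\sigma)}\prod_{i\in\Lrmin(\sigma)}z_i
\]
is bi-$\gamma$-positive with respect to $n-1$. Its bi-$\gamma$-coefficients are given by \eqref{eq:a} and \eqref{eq:b} with $w(B)=k^{|B|-1}z_{\min B}$.
\end{corollary}

\begin{proof}
Cut $\sigma$ before each strict left-to-right minimum. This identifies $\sigma$ with a set partition of $[n]$ together with, on each block, a $k$-Stirling permutation that begins with its least letter. The statistic $\ap$ is additive over the blocks. (This decomposition is also used in \cite[Proposition 3.3]{YYL}.)

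Let $g_m(x)$ enumerate by $\ap$ the words allowed on a block of size $m$. The $k$ copies of a new largest letter can be inserted after any of the $km$ entries. The insertion creates one longest ascent-plateau, and it destroys one in exactly $k\cdot\ap$ of these positions. Hence $g_1=1$ and $g_{m+1}=k\bigl(mxg_m+x(1-x)g_m'\bigr)$. Inserting a new largest letter after $i$ in a cycle adds an excedance unless $i$ was one already. So the excedance polynomial of the cycles on $m$ letters satisfies the same recurrence without the factor $k$, and it equals $g_m/k^{m-1}$.

The polynomial in the statement is therefore $A_{[n]}(x;w)$. Condition (i) of Theorem~\ref{thm:main} holds because $0\le z_i\le k$.
\end{proof}

For $\alpha,\beta\ge0$ and $q>0$, put
\[
E_n(x)=\sum_{\pi\in\Sym_n}x^{\exc(\pi)}(\alpha+\beta x)^{\fix(\pi)}q^{\cyc(\pi)-\fix(\pi)}.
\]
The case $q=\alpha+\beta$ gives the polynomials of Carlitz and Scoville \cite{CS}; see \cite[Section 3.1]{MWYYY}.

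\begin{corollary}
The polynomial $E_n(x)$ is bi-$\gamma$-positive with respect to $n$ for every $n\ge1$ if and only if $0\le\beta-\alpha\le\min\{1,\sqrt q\}$.
\end{corollary}

\begin{proof}
Let $t=\beta-\alpha$, and let $w$ equal $t$ on singletons and $q$ on larger sets. Put $a_j=a_j(x;w)$ and $c_j=xb_j(x;w)$, with $a_0=0$ and $c_0=1$. Since $\exc(\pi)+\fix(\pi)=j-\exc(\pi^{-1})$ for $\pi\in\Sym_j$, we have
\[
\sum_{\pi\in\Sym_j}x^{\exc(\pi)}(tx)^{\fix(\pi)}q^{\cyc(\pi)-\fix(\pi)}=x^j\bigl(a_j(1/x)+c_j(1/x)\bigr)=c_j+xa_j.
\]
Writing $\alpha+\beta x=\alpha(1+x)+tx$, we get
\[
E_n(x)=\sum_{j=0}^n\binom nj\alpha^{n-j}(1+x)^{n-j}c_j+x\sum_{j=0}^n\binom nj\alpha^{n-j}(1+x)^{n-j}a_j,
\]
which is the symmetric decomposition with respect to $n$. If $0\le t\le\min\{1,\sqrt q\}$, then $q\ge t^j$ for $j\ge2$, and both sums are $\gamma$-positive by Theorem~\ref{thm:main}.

Conversely, the second sum equals $t$ when $n=1$, so $t\ge0$ is necessary. For $n\ge2$, the coefficient of $x(1+x)^{n-2}$ in the first sum is $\sum_{j=2}^n\binom nj\alpha^{n-j}(q-t^j)$. For $n=2$ this forces $t^2\le q$. If $t>1$, it is asymptotic to $-(\alpha+t)^n$, and so it is negative for large $n$.
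\end{proof}

\section{Proof of Theorem~\ref{thm:pq}}\label{sec:pq}

Put $t=pq$. Then $A_n(x,p,q)=A_{[n]}(x;w)$, where fixed points have weight $t$ and longer cycles have weight $q$. Condition (i) of Theorem~\ref{thm:pq} becomes $t\le1$ and $t^2\le q$. We write
\[
c_n=xb_n\quad(n\ge1),\qquad a_0=0,\qquad c_0=1,\qquad \delta_n=q-t^n\quad(n\ge2).
\]
Thus $a_n$ is $(n-1)$-symmetric and $c_n$ is $n$-symmetric. By \eqref{eq:ends}, for $n\ge2$ we have
\begin{equation}\label{eq:lead}
a_n(0)=[x^{n-1}]a_n=t^n\quad\text{and}\quad b_n(0)=[x^{n-1}]c_n=\delta_n.
\end{equation}
Until the last step of the proof we assume that
\begin{equation}\label{eq:open}
0<t<1\quad\text{and}\quad q>t^2.
\end{equation}
Then all $\delta_n$ are positive, and $a_n$ and $c_n$ are $\gamma$-positive by Theorem~\ref{thm:main}.

The plan is to prove by induction that the determinants
\[
\Delta_n=a_nc_{n-1}-a_{n-1}c_n\qquad(n\ge2)
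\]
are positive on the negative axis, and to deduce the interlacing from this. The difficulty lies in the range $q<t$, that is, $p>1$, where the recurrences contain a negative term. We control that term by evaluating a partial fraction expansion at the single point
\[
\xi=\frac{1-t}{t}>0.
\]

\subsection{Recurrences and a growth estimate}

Define $D_mf=mxf+x(1-x)f'$. For $f=x^i(1+x)^{m-2i}$, differentiation gives
\begin{equation}\label{eq:D}
D_mf=\Bigl(i(1+x)+\frac{2(m-2i)x}{1+x}\Bigr)f.
\end{equation}
In particular, $D_m$ sends $m$-symmetric polynomials to $(m+1)$-symmetric polynomials. For $p=1$, the next lemma is equivalent to a recurrence system in \cite{MMYY}.

\begin{lemma}\label{lem:rec}
For $n\ge1$,
\begin{align*}
a_{n+1}&=t(1+x)a_n+tc_n+D_{n-1}a_n+(q-t)nxa_{n-1},\\
c_{n+1}&=(1-t)xa_n+D_nc_n+(q-t)nxc_{n-1}.
\end{align*}
\end{lemma}

\begin{proof}
Write $A_n=A_n(x,p,q)$, with $A_0=1$, and insert $n+1$ into a permutation of $[n]$. As a new fixed point it contributes $tA_n$. If it is placed directly after $i$ in a cycle, then the number of excedances stays the same when $i$ is an excedance and rises by one otherwise. The weight is unchanged unless $i$ is a fixed point, in which case a factor $t$ becomes $q$. Disregarding this exception gives $D_nA_n$, and the correction is $(q-t)xA_{n-1}$ for each $i\in[n]$. Hence
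\[
A_{n+1}=tA_n+D_nA_n+(q-t)nxA_{n-1}.
\]
Since $D_n=D_{n-1}+x$, this is the sum of the two right-hand sides in the lemma. The first of them is $n$-symmetric. The second is $(n+1)$-symmetric and divisible by $x$. The lemma now follows from Proposition~\ref{prop:dec}.
\end{proof}

With $s=1+x$, the first values are $a_1=t$, $c_1=0$ and
\begin{align*}
a_2&=t^2s,&c_2&=\delta_2x,\\
a_3&=t^3s^2+t(3q-t^2)x,&c_3&=\delta_3xs,\\
a_4&=t^4s^3+(4tq+6t^2q-2t^4)xs,&c_4&=\delta_4xs^2+(2\delta_4+3\delta_2^2)x^2.
\end{align*}
They give
\begin{equation}\label{eq:base}
\begin{aligned}
\Delta_2&=-t\delta_2x,\\
\Delta_3&=-qt^2(1-t)xs^2+t\delta_2(3q-t^2)x^2,\\
\Delta_4&=-qt^3(1-t)xs^4+qt\delta_2(1+6t-3t^2)x^2s^2-t(3q-t^2)(2\delta_4+3\delta_2^2)x^3.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:growth}
For $n\ge4$,
\[
a_n(\xi)\ge n(1-t)a_{n-1}(\xi)\quad\text{and}\quad c_n(\xi)\ge n(1-t)c_{n-1}(\xi).
\]
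\end{lemma}

\begin{proof}
We have $\xi/(1+\xi)=1-t$ and $1+\xi=1/t\ge4(1-t)$. For $n=4$, the values above give
\[
a_4(\xi)-4(1-t)a_3(\xi)=t\bigl(1-4t(1-t)(1-2t)\bigr)+\delta_2\,\xi\,(4-6t+12t^2)>0.
\]
Since $\delta_4\ge\delta_3$, they also give $c_4(\xi)\ge(1+\xi)c_3(\xi)\ge4(1-t)c_3(\xi)$.

At $x=\xi$, the factor in \eqref{eq:D} is at least $4i(1-t)+2(m-2i)(1-t)=2m(1-t)$. Hence $(D_mf)(\xi)\ge2m(1-t)f(\xi)$ for every $\gamma$-positive $m$-symmetric $f$. Also, $(q-t)\xi>-(1-t)^2$ by \eqref{eq:open}.

Let $(f_n)$ be either of the nonnegative sequences $(a_n(\xi))$ and $(c_n(\xi))$, and assume the inequality for some $n\ge4$. Dropping nonnegative terms in Lemma~\ref{lem:rec}, we get
\[
f_{n+1}\ge2(n-1)(1-t)f_n-n(1-t)^2f_{n-1}\ge(2n-3)(1-t)f_n\ge(n+1)(1-t)f_n.
\]
This completes the induction.
\end{proof}

\subsection{From determinants to interlacing and back}

\begin{lemma}\label{lem:wind}
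Let $n\ge2$, and suppose that $\Delta_m(x)>0$ for all $x<0$ and $2\le m\le n$. Then $a_n$ and $b_n$ have only simple negative zeros, and
\[
b_n\prec a_n,\qquad a_{n-1}\preceq a_n,\qquad b_{n-1}\preceq b_n.
\]
\end{lemma}

\begin{proof}
For $1\le m\le n$ and $x\le0$, let $Z_m(x)=a_m(x)-\mathrm i\,c_m(x)$, where $\mathrm i^2=-1$. Then $Z_1=t$ and $Z_m(0)=t^m$, and for $m\ge2$ the imaginary part of $Z_m\overline{Z_{m-1}}$ is $\Delta_m$. So $Z_m$ has no zero on $(-\infty,0]$, and it has a continuous argument $\varphi_m$ there with $\varphi_m(0)=0$. For $m\ge2$, the difference $\varphi_m-\varphi_{m-1}$ vanishes at $0$ and has positive sine on $(-\infty,0)$. By continuity,
\begin{equation}\label{eq:angle}
0<\varphi_m(x)-\varphi_{m-1}(x)<\pi\qquad(x<0).
\end{equation}

Put $\varepsilon_1=0$ and $\varepsilon_m=\arctan(\delta_m/t^m)\in(0,\pi/2)$ for $m\ge2$. By \eqref{eq:lead}, $\varphi_m(x)$ has a limit $L_m$ as $x\to-\infty$, and $L_m\equiv(m-1)\pi-\varepsilon_m\pmod{2\pi}$. The difference $L_m-L_{m-1}$ lies in $[0,\pi]$ by \eqref{eq:angle}. It is congruent modulo $2\pi$ to $\pi-\varepsilon_m+\varepsilon_{m-1}$, which lies in $(\pi/2,3\pi/2)$, so the two are equal. Since $L_1=0$, we obtain
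\[
L_n=(n-1)\pi-\varepsilon_n>(2n-3)\pi/2.
\]

Hence there are points $0>x_1>\cdots>x_{2n-3}$ with $\varphi_n(x_j)=j\pi/2$. The $n-1$ points with odd $j$ are zeros of $a_n$, and the $n-2$ points with even $j$ are zeros of $b_n$. As $\deg a_n=n-1$ and $\deg b_n=n-2$, there are no other zeros, and $b_n\prec a_n$.

It follows that $\varphi_n$ takes the value $j\pi/2$ only at $x_j$. So $\varphi_n$ is smaller than $j\pi/2$ to the right of $x_j$ and larger to the left. For $n\ge3$, the same argument shows that the zeros of $a_{n-1}$ and $b_{n-1}$ are the points $y_j$ with $\varphi_{n-1}(y_j)=j\pi/2$, where $1\le j\le2n-5$ is odd or even respectively. By \eqref{eq:angle}, we have $x_{j+2}<y_j<x_j$. This proves the other two relations, which are trivial for $n=2$.
\end{proof}

Introduce the two Wronskians
\[
U_n=a_n'b_n-a_nb_n'\quad\text{and}\quad V_n=a_nc_n'-a_n'c_n.
\]

\begin{lemma}\label{lem:key}
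Let $n\ge4$, and assume the hypothesis of Lemma~\ref{lem:wind}. Then $U_n$ and $V_n$ are positive on $\mathbb R$. Moreover, if $x_0<0$ and $a_n(x_0)c_n(x_0)\le0$, then
\begin{equation}\label{eq:key}
n(1-t)\Delta_n(x_0)\le(\xi-x_0)V_n(x_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $0>\alpha_1>\cdots>\alpha_{n-1}$ be the zeros of $a_n$. Since $b_n\prec a_n$, both $b_n(\alpha_j)$ and $a_n'(\alpha_j)$ have sign $(-1)^{j-1}$. Thus $b_n/a_n=\sum_jr_j/(x-\alpha_j)$ with all $r_j>0$. Differentiating $b_n/a_n$ and $xb_n/a_n$ gives
\[
U_n=\sum_jr_j\Bigl(\frac{a_n}{x-\alpha_j}\Bigr)^2\quad\text{and}\quad V_n=\sum_j(-\alpha_j)r_j\Bigl(\frac{a_n}{x-\alpha_j}\Bigr)^2.
\]
The polynomials $a_n/(x-\alpha_j)$ have no common zero, so $U_n$ and $V_n$ are positive on $\mathbb R$. In particular, $a_n$ and $c_n$ have no common real zero.

Put $\lambda=|c_n(x_0)|$ and $\mu=|a_n(x_0)|$, which are not both zero, and let
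\[
R=\lambda a_n+\mu c_n\quad\text{and}\quad Q=\lambda a_{n-1}+\mu c_{n-1}.
\]
Then $R(x_0)=0$, $R(\xi)>0$ and $\deg Q<\deg R=n-1$.

We claim that the zeros of $R$ are real, simple and nonpositive. This is clear if $\mu=0$. Otherwise $R(0)\ge0$, and $R(\alpha_j)=\mu\alpha_jb_n(\alpha_j)$ has sign $(-1)^j$. So $R$ has a zero in $(\alpha_1,0]$ and a zero in each interval $(\alpha_{j+1},\alpha_j)$, which proves the claim.

If $R(z)=0$, then $(\lambda,\mu)=\kappa\,(-c_n(z),a_n(z))$ for some $\kappa\ne0$. Consequently $Q(z)=\kappa\Delta_n(z)$ and $R'(z)=\kappa V_n(z)$. The partial fraction expansion of $Q/R$ therefore gives
\[
\frac{Q(\xi)}{R(\xi)}=\sum_{z:\,R(z)=0}\frac{\Delta_n(z)}{(\xi-z)V_n(z)}.
\]
Every term is nonnegative, because $\Delta_n(z)>0$ for $z<0$ and $\Delta_n(0)=0$. The left-hand side is at most $1/(n(1-t))$ by Lemma~\ref{lem:growth}. Keeping only the term with $z=x_0$ yields \eqref{eq:key}.
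\end{proof}

\begin{proposition}\label{prop:Delta}
Under \eqref{eq:open}, we have $\Delta_n(x)>0$ for all $n\ge2$ and $x<0$.
\end{proposition}

\begin{proof}
For $x<0$, every term in \eqref{eq:base} is nonnegative and the last term of each line is positive. This settles $n\le4$. Now let $n\ge4$, and suppose that the claim holds for $\Delta_2,\ldots,\Delta_n$.

Substituting Lemma~\ref{lem:rec} into $\Delta_{n+1}=a_{n+1}c_n-a_nc_{n+1}$ gives
\[
\Delta_{n+1}=tc_n^2-(1-t)xa_n^2+\bigl(t-(1-t)x\bigr)a_nc_n-x(1-x)V_n+(t-q)nx\Delta_n.
\]
From $c_n=xb_n$ we get $a_nc_n=xV_n+x^2U_n$. Since $t-(1-t)x-(1-x)=-t(\xi-x)$, the last identity becomes
\begin{equation}\label{eq:step}
\begin{aligned}
\Delta_{n+1}={}&tc_n^2-(1-t)xa_n^2+x^2\bigl(t-(1-t)x\bigr)U_n\\
&-x\bigl[t(\xi-x)V_n-(t-q)n\Delta_n\bigr].
\end{aligned}
\end{equation}

Fix $x_0<0$. By symmetry,
\[
\Delta_{n+1}(1/x)=x^{-2n}\Delta_{n+1}(x)\quad\text{and}\quad a_n(1/x)c_n(1/x)=x^{1-2n}a_n(x)c_n(x).
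\]
So replacing $x_0$ by $1/x_0$ preserves the sign of $\Delta_{n+1}$ and reverses the sign of $a_nc_n$. We may therefore assume that $a_n(x_0)c_n(x_0)\le0$.

At $x=x_0$, the first two terms of \eqref{eq:step} are nonnegative, and the third is positive by Lemma~\ref{lem:key}. Since $t-q<t(1-t)$ and $\Delta_n(x_0)>0$, inequality \eqref{eq:key} gives
\[
(t-q)n\Delta_n(x_0)\le t(1-t)n\Delta_n(x_0)\le t(\xi-x_0)V_n(x_0).
\]
Hence the last term of \eqref{eq:step} is nonnegative as well, and $\Delta_{n+1}(x_0)>0$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:pq}}

We now drop assumption \eqref{eq:open}. Condition (i) holds if and only if $q\ge t^n$ for all $n\ge2$. So (i), (ii) and (iii) are equivalent by Theorem~\ref{thm:main}. Also, (iv) implies (i), because $b_n(0)=q-t^n$ by \eqref{eq:lead}.

Assume (i). By (ii), the coefficients of $a_n$ and $b_n$ are nonnegative. If \eqref{eq:open} holds, then Proposition~\ref{prop:Delta} and Lemma~\ref{lem:wind}, together with $a_1=t$ and $b_1=0$, show for all $n\ge1$ that $a_n$ and $b_n$ are real-rooted and that
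\begin{equation}\label{eq:all}
b_n\preceq a_n,\qquad a_n\preceq a_{n+1},\qquad b_n\preceq b_{n+1}.
\end{equation}

Every other pair $(t,q)$ allowed by (i) is a limit of pairs satisfying \eqref{eq:open}. In such a limit, each $a_n$ and each $b_n$ either keeps its degree or vanishes identically. Indeed, by \eqref{eq:lead} the degree of $a_n$ drops only when $t=0$, and then $a_n=0$ by \eqref{eq:a}. For $n\ge2$, the degree of $b_n$ drops only when $\delta_n=0$. In that case $0\le\delta_2\le\cdots\le\delta_n=0$, and $b_n=0$ by \eqref{eq:b}. Real-rootedness and \eqref{eq:all} therefore pass to the limit by the continuity of zeros. This proves (iv) and the two additional interlacing relations.

Finally, consider a nonzero real-rooted symmetric polynomial with nonnegative coefficients. Its zeros other than $0$ and $-1$ are negative and come in reciprocal pairs. Hence it is a positive multiple of
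\[
x^r(1+x)^\ell\prod_j\bigl((1+x)^2+\kappa_jx\bigr)
\]
for some integers $r,\ell\ge0$ and some $\kappa_j>0$. The generating polynomial of its $\gamma$-coefficients is the same multiple of $y^r\prod_j(1+\kappa_jy)$, which is real-rooted. Applying this to $a_n$ and $c_n$ gives the last assertion of the theorem. \qed

\begin{thebibliography}{99}

\bibitem{A18} C.A. Athanasiadis, Gamma-positivity in combinatorics and geometry, {\em S\'em. Lothar. Combin.} 77 (2018), Article B77i.

\bibitem{A23} C.A. Athanasiadis, On the real-rootedness of the Eulerian transformation, arXiv:2302.00754.

\bibitem{AS} C.A. Athanasiadis and C. Savvidou, The local $h$-vector of the cluster subdivision of a simplex, {\em S\'em. Lothar. Combin.} 66 (2012), Article B66c.

\bibitem{B08} P. Br\"and\'en, Actions on permutations and unimodality of descent polynomials, {\em European J. Combin.} 29 (2008), 514--531.

\bibitem{BS} P. Br\"and\'en and L. Solus, Symmetric decompositions and real-rootedness, {\em Int. Math. Res. Not.} (2021), 7764--7798.

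\bibitem{CS} L. Carlitz and R. Scoville, Generalized Eulerian numbers: combinatorial applications, {\em J. Reine Angew. Math.} 265 (1974), 110--137.

\bibitem{CJZ} M.C. Cooper, W.S. Jones and Y. Zhuang, On the joint distribution of cyclic valleys and excedances over conjugacy classes of $\mathfrak S_n$, arXiv:1906.05191.

\bibitem{DZ} M.-J. Ding and B.-X. Zhu, Stability of combinatorial polynomials and its applications, arXiv preprint (2021).

\bibitem{FS} D. Foata and V. Strehl, Rearrangements of the symmetric group and enumerative properties of the tangent and secant numbers, {\em Math. Z.} 137 (1974), 257--264.

\bibitem{Ma26} S.-M. Ma, Sharp bounds and interlacing for linear combinations of Eulerian-type polynomials, arXiv:2611.37621.

\bibitem{MMYYB} S.-M. Ma, J. Ma, J. Yeh and Y.-N. Yeh, The $1/k$-Eulerian polynomials of type $B$, {\em Electron. J. Combin.} 27(3) (2020), P3.27.

\bibitem{MMYY} S.-M. Ma, J. Ma, J. Yeh and Y.-N. Yeh, Excedance-type polynomials, gamma-positivity and alternatingly increasing property, {\em European J. Combin.} 118 (2024), 103869; see also arXiv:2102.00899.

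\bibitem{MM} S.-M. Ma and T. Mansour, The $1/k$-Eulerian polynomials and $k$-Stirling permutations, {\em Discrete Math.} 338 (2015), 1468--1472.

\bibitem{MWYYY} S.-M. Ma, J. Wang, G. Yan, J. Yeh and Y.-N. Yeh, Symmetric decompositions and Euler-Stirling statistics on Stirling permutations, arXiv:2507.17667.

\bibitem{SV} C.D. Savage and G. Viswanathan, The $1/k$-Eulerian polynomials, {\em Electron. J. Combin.} 19(1) (2012), P9.

\bibitem{EC1} R.P. Stanley, {\em Enumerative Combinatorics}, Vol.~1, second edition, Cambridge University Press, 2012.

\bibitem{SW} H. Sun and Y. Wang, A group action on derangements, {\em Electron. J. Combin.} 21(1) (2014), P1.67.

\bibitem{YYL} S.H.F. Yan, X. Yang and Z. Lin, Combinatorics on bi-$\gamma$-positivity of $1/k$-Eulerian polynomials, {\em J. Combin. Theory Ser. A} (2026); arXiv:2501.12055.

\end{thebibliography}

\end{document}
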